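# A round-robin proof of the streaming lower bound for k-matroid intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Norouzi-Fard, Svensson and Zenklusen proved that a one-pass $\alpha$-approximation for the intersection of $k$ partition matroids needs memory exponential in $k/\alpha$. We give a short, self-contained proof with a better exponent. The matroids are defined by one explicit formula, and the memory bound follows from one application of Jensen's inequality. No result from communication complexity or information theory is used.

## 1. Introduction

Elements of $k$ matroids on a common ground set arrive in a stream. After one pass, an algorithm must output a set of stream elements that is independent in all $k$ matroids. The largest size $\mathrm{OPT}$ of such a set is the *common rank*. A solution is *$\alpha$-approximate* if its size is at least $\mathrm{OPT}/\alpha$.

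### Previous results

The main lower bound of [1] is the following.

**Theorem A** ([1, Theorem 1.2]). *Let $k\ge2$ and $1\le\alpha\le k/(32\ln k)$. Any one-pass algorithm for submodular maximization under $k$ matroid constraints that finds an $\alpha$-approximate solution with probability at least $2/3$ uses $\Omega(e^{k/(8\alpha)}/k^2)$ memory. This holds even for finding a maximum-size common independent set in $k$ partition matroids of common rank $O(\alpha)$.*

It shows that the $4k$-approximation of Chakrabarti and Kale [5] is optimal up to a factor $O(\log k)$ among algorithms with memory polynomial in $k$ and the rank.

The proof in [1] has three ingredients:

1. An adaptively sampled family of random vectors, with a union bound showing that all unwanted pairs are likely to conflict.
2. A public-coin multiparty protocol, whose players pre-sample a tree of such families.
3. The communication lower bound of [2, Theorem 3.3] for the chained index problem of Cormode, Dark and Konrad [3], used as a black box.

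Sundaresan [4] later sharpened the third ingredient, which affects only the polynomial factor in Theorem A. The $k/\log k$ barrier is still the one quoted in [6], and I know of no other proof of Theorem A. The lower bounds of [1, Theorem 1.1] and [7] concern a weaker oracle, which hides the individual matroids.

### What is new

We prove a stronger statement without any of the three ingredients.

**Theorem 1.** *Let $1\le\alpha<k$ and $p=\lfloor\alpha\rfloor+1$. Suppose that a one-pass algorithm with $s$ bits of memory finds, with probability at least $\delta$, an $\alpha$-approximate common independent set in $k$ partition matroids of common rank $p$. Then*

$$
s\ \ge\ \frac{\delta\,2^{\lfloor k/p\rfloor}}{p-1}-2 .
$$

**Theorem 1 implies Theorem A.** The common rank is $p\le2\alpha$, and
$$2^{\lfloor k/p\rfloor}\ge \tfrac12\, 2^{k/(2\alpha)}\ge\tfrac12\, e^{k/(3\alpha)}.$$
The hypothesis of Theorem A gives $6\alpha\le k$ and $e^{k/(3\alpha)}\ge k^{10}\ge 2k$. With $\delta=2/3$ we obtain

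$$
s\ \ge\ \frac{e^{k/(3\alpha)}}{3\alpha}-2\ \ge\ \frac{2e^{k/(3\alpha)}}{k}-2\ \ge\ \frac{e^{k/(3\alpha)}}{k}\ \ge\ \frac{e^{k/(8\alpha)}}{k^2}. \qquad\square
$$

Section 2 is the whole proof of Theorem 1. Section 3 contains two optional consequences of the construction. The $(2+\varepsilon)$-approximation algorithm and the bipartite matching bound in [1] are separate results and are not treated here.

### The model

We use the model in which Theorem A is proved [1, Section 2.1]. The algorithm knows in advance a universe $U$ and the $k$ matroids on it, so it has unrestricted access to their oracles. The stream lists a subset of $U$.

An algorithm with $s$ bits of memory has at most $2^s$ states. Its next state is an arbitrary function of its current state, the arriving element and its random coins. Its output is a function of its final state and its coins. The coins are not charged to memory.

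## 2. Proof of Theorem 1

Write $[n]=\{1,\dots,n\}$, and put
$$d=\lfloor k/p\rfloor\ge1,\qquad X=\{0,1\}^d,\qquad m=|X|=2^d .$$

The elements will have $p$ levels. For one pair of levels, $d$ matroids suffice to test two strings of $X$ for equality. Disjoint pairs of levels can share the same matroids. Scheduling the pairs as in a round-robin tournament therefore tests all of them with only $pd\le k$ matroids.

### The matroids

The universe $U$ consists of all tuples
$$u=(x_1,\dots,x_i\,;\,w),\qquad i\in[p],\quad x_1,\dots,x_i\in X,\quad w\in[m].$$
We call $i$ the *level* of $u$ and $w$ its *tag*. Tags only distinguish parallel copies, and the matroids ignore them.

Call $i,j\in[p]$ *partners in round* $a\in[p]$ if $i+j\equiv a\pmod p$. Each round splits $[p]$ into disjoint pairs and singletons of partners. Any $i$ and $j$, equal or not, are partners in exactly one round.

For each $(a,c)\in[p]\times[d]$ we define a partition matroid $M_{a,c}$ on $U$. Given $u=(x_1,\dots,x_i;w)$, let $j$ be the partner of $i$ in round $a$, and give $u$ the label

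$$
\ell_{a,c}(u)=\begin{cases} i&\text{if bit $c$ of }x_{\min(i,j)}\text{ is }0,\\ j&\text{if bit $c$ of }x_{\min(i,j)}\text{ is }1.\end{cases}
$$

A set is independent in $M_{a,c}$ if its elements have distinct labels. If $pd<k$, repeat one of the matroids to get exactly $k$.

Call two elements *compatible* if their labels differ in every matroid. A set is a common independent set exactly when its elements are pairwise compatible.

**Lemma 2.** *Two elements of the same level are never compatible. For $i<j$, the elements $u=(x_1,\dots,x_i;w)$ and $v=(y_1,\dots,y_j;w')$ are compatible if and only if $x_i=y_i$.*

*Proof.* In the round where $i$ is its own partner, all elements of level $i$ have label $i$. This proves the first claim.

Now let $i<j$. In a round where $i$ and $j$ are not partners, the labels of $u$ and $v$ lie in disjoint sets of partners, so they differ. In the round $a$ where they are partners, the labels in $M_{a,c}$ are:

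| bit $c$ of $x_i$, bit $c$ of $y_i$ | $0,0$ | $1,1$ | $0,1$ | $1,0$ |
|---|---|---|---|---|
| label of $u$, label of $v$ | $i,j$ | $j,i$ | $i,i$ | $j,j$ |

These labels differ for every $c$ exactly when $x_i=y_i$. $\square$

### The stream

Choose strings $t_1,\dots,t_p\in X$ and functions $z_1,\dots,z_p:X\to[m]$ uniformly and independently. The stream consists of the batches $B_1,\dots,B_p$ in this order, where

$$
B_i=\{(t_1,\dots,t_{i-1},x\,;\,z_i(x)) : x\in X\}
$$

is listed in lexicographic order of $x$. Let $o_i$ be the element of $B_i$ with $x=t_i$.

By Lemma 2, a common independent set has at most one element in each batch, and $\{o_1,\dots,o_p\}$ is a common independent set. Thus $\mathrm{OPT}=p>\alpha$.

Every $\alpha$-approximate solution therefore contains two elements, of levels $i<j$ say. By Lemma 2, the one of level $i$ is $o_i$. So whenever the algorithm succeeds, the event

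$$
E_i:\quad \text{the output has exactly one element of level $i$, and it is $o_i$}
$$

occurs for some $i<p$.

### The memory bound

The algorithm learns $t_i$ only after $B_i$ has passed. To output $o_i$, it must then recall the tag $z_i(t_i)$.

**Lemma 3.** *For every $i<p$, we have $\Pr[E_i]\le (s+2)/m$.*

*Proof.* Fix the algorithm's coins and all random choices except $t_i$ and $z:=z_i$. The batches $B_1,\dots,B_i$ now depend only on $z$, and hence so does the state $\sigma(z)$ reached after them. The remaining batches depend only on $t_i$.

For a state $\tau$ and a string $x\in X$, run the algorithm from $\tau$ on the remaining batches given by $t_i=x$. Let $g_\tau(x)$ be the tag of the output's element of level $i$, or $1$ if there is not exactly one such element. Count the correct tags:
$$A_\tau(z)=|\{x\in X: g_\tau(x)=z(x)\}| .$$
The event $E_i$ implies $g_{\sigma(z)}(t_i)=z(t_i)$. Since $t_i$ is uniform and independent of $z$,
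$$\Pr[E_i]\le \mathbb E\big[A_{\sigma(z)}(z)\big]/m .$$

For a fixed $\tau$, the $m$ events $g_\tau(x)=z(x)$ are independent and each has probability $1/m$. Hence $\mathbb E[2^{A_\tau(z)}]=(1+1/m)^m<4$. By Jensen's inequality,

$$
2^{\mathbb E[A_{\sigma(z)}(z)]}\ \le\ \mathbb E\big[2^{A_{\sigma(z)}(z)}\big]\ \le\ \sum_\tau \mathbb E\big[2^{A_\tau(z)}\big]\ \le\ 2^{s+2}.
$$

So $\Pr[E_i]\le(s+2)/m$ for every value of the fixed choices, and therefore also on average. $\square$

Summing over $i<p$ gives $\delta\le(p-1)(s+2)/m$, which is Theorem 1. $\blacksquare$

## 3. Two further consequences

Neither consequence is needed for Theorem A. They show that the explicit matroids also give the other conclusions obtainable from the random construction in [1].

### Estimating the optimum

The argument in [1] applies even to algorithms that only estimate $\mathrm{OPT}$. Our matroids give this too, without tags. We combine the calculation of Lemma 3 with a hybrid argument, as used for chained index in [2]. Keep $p$, $X$ and $m$ as in Section 2.

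**Proposition 4.** *Suppose that a one-pass algorithm with $s$ bits of memory accepts with probability at least $2/3$ when $\mathrm{OPT}=p$, and with probability at most $1/3$ when $\mathrm{OPT}\le1$. Then $s\ge m/(50p^2)$.*

*Proof.* Now take $z_i:X\to\{-1,1\}$, and let batch $i$ consist of the elements $(t_1,\dots,t_{i-1},x;1)$ with $z_i(x)=1$. For $0\le r\le p$, let $H_r$ be the distribution in which the pairs $(z_i,t_i)$ are independent and uniform, conditioned on $z_i(t_i)=1$ for $i\le r$ and $z_i(t_i)=-1$ for $i>r$.

By Lemma 2, $\mathrm{OPT}\le1$ under $H_0$ and $\mathrm{OPT}=p$ under $H_p$. So for some $r$, the acceptance probability rises by at least $1/(3p)$ from $H_{r-1}$ to $H_r$. The coins and the pairs with $i\ne r$ have the same law in both distributions and are independent of $(z,t):=(z_r,t_r)$. Fix them so that the rise remains at least $1/(3p)$.

As in Lemma 3, the indicator of acceptance has the form $g_{\sigma(z)}(t)$, with one function $g_\tau:X\to\{0,1\}$ for each state $\tau$. Put $A_\tau(z)=\sum_x z(x)g_\tau(x)$. For uniform $(z,t)$, each value of $z(t)$ has probability $1/2$, so the rise equals
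$$2\,\mathbb E\big[z(t)\,g_{\sigma(z)}(t)\big]=\frac2m\,\mathbb E\big[A_{\sigma(z)}(z)\big].$$
Thus $\mathbb E[A_{\sigma(z)}(z)]\ge\lambda m$ for $\lambda=1/(6p)$. By Jensen's inequality,
$$e^{\lambda^2m}\le\sum_\tau\mathbb E\big[e^{\lambda A_\tau(z)}\big]\le2^s(\cosh\lambda)^m\le2^se^{\lambda^2m/2}.$$
Hence $s\ge m/(72p^2\ln2)\ge m/(50p^2)$. $\square$

In the range of Theorem A, this bound is at least $e^{k/(3\alpha)}/k^2$.

### Preemptive online algorithms

A preemptive online algorithm has unlimited memory. It must hold a common independent set at all times, and it cannot recover a rejected or discarded element. Theorem 4.1 of [1] gives a lower bound of $k/(81\ln k)$ on its competitive ratio.

Use the stream of Section 2 with $d=\lceil\log_2k\rceil$ and $p=\lfloor k/d\rfloor$. This is allowed because the construction needs only $pd\le k$. After $B_i$, the algorithm holds at most one element of level $i$, chosen independently of $t_i$. So it keeps $o_i$ with probability at most $1/m\le1/k$.

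By Lemma 2, every element of the final set, except possibly the one of highest level, is some $o_i$. The expected size of that set is therefore at most $1+p/k\le1+1/d$, while $\mathrm{OPT}=p$. The competitive ratio against an oblivious adversary is thus at least $(1-o(1))\,k/\log_2k$.

## 4. Sources of the ideas

Batches with one hidden useful element come from [1, 3]. In fact, the common independent sets of our stream have exactly the form used in [1, Section 3] for the weaker common-oracle model. The matroids chosen there would reveal the hidden elements if queried individually, and [1] uses a separate random construction for Theorem A. The new step here is Lemma 2. It realizes that simple instance with $p\log_2m$ public matroids, in such a way that the first $i$ batches do not depend on $t_i$.

Testing equality bit by bit is the classical product representation of a perfect matching [8]. Related consistency gadgets appear in hardness reductions for set packing [9, 10, 11]. Pairing by $i+j \bmod p$ is the standard round-robin schedule. The use of Jensen's inequality in Lemma 3 is the usual exponential-moment bound for a maximum [12, Section 2.5].
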